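\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title[Extremal Black Holes in Minimal Supergravity]{Existence, Uniqueness, and Analyticity of Extremal Black Holes in 5-Dimensional Minimal Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
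We extend the existence and uniqueness theory for stationary, bi-axisymmetric, asymptotically flat solutions of 5-dimensional minimal supergravity to black holes with degenerate horizons. Any number of degenerate and non-degenerate horizons is allowed, the rod structure is arbitrary, and supersymmetry is not assumed. Every rod data set is realized by exactly one harmonic map into $G_{2(2)}/SO(4)$. At a point assigned to a degenerate horizon, the outcome is decided by an explicit polynomial in the charges. If it is nonzero, the spacetime extends real analytically through a degenerate Killing horizon, whose area is determined by the polynomial and the two adjacent cone angles. If it is zero, there is no regular horizon. Conical singularities on finite axis rods are the only other obstruction to regularity. In particular, extremal black holes with a single horizon and trivial exterior topology are classified by their charge and angular momenta.
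\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The four-dimensional black hole uniqueness theorems were first proved for horizons of nonzero surface gravity. The extremal case came much later \cite{AHMR,CN,FL}. It needs separate arguments because, in the Weyl coordinates on which the theory rests, a degenerate horizon shrinks to a single point, called a puncture. There the harmonic map describing the solution has a singularity of a different kind from the one along the axis. Maps with punctures into the real and complex hyperbolic planes were constructed in \cite{CLW,KW}. For the real hyperbolic plane, Han, Khuri, Weinstein, and Xiong \cite{HKWX1} proved convergence at a power rate to a tangent map, and deduced the existence of a near-horizon limit. This enters their recent uniqueness theorem for Kerr \cite{HKWX2}, and the corresponding analysis for Einstein--Maxwell theory is announced in \cite{HKWX3}.

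In five dimensions, stationary solutions of minimal supergravity with two axial symmetries are governed by a harmonic map into the rank two symmetric space $G_{2(2)}/SO(4)$ \cite{Bouchareb}. Building on the method of Weinstein \cite{W96}, on its vacuum version \cite{KWY}, and on earlier uniqueness results such as \cite{Armas,TYI}, Alaee, Khuri, and Kunduri \cite{AKK} showed that this map exists and is unique for prescribed rod data. Their theorem requires all horizons to be non-degenerate and imposes a compatibility condition on consecutive rods. They left the regularity of the map at the axis as a conjecture.

Extremal black holes are of particular importance in supergravity, since they include all supersymmetric ones and are those whose entropy has been counted microscopically. The bi-axisymmetric supersymmetric solutions are classified \cite{BL}. Without supersymmetry there are explicit families (see \cite{CY,ST}), a theory of near-horizon geometries \cite{AKKnh,KL}, and a uniqueness theorem for a single horizon in vacuum \cite{FL}. We know of no general existence or uniqueness theorem for extremal black holes in minimal supergravity. The uniqueness question was raised in \cite{TYI}, and the problem of finding a black hole with a given near-horizon geometry and given asymptotics is described as open in \cite{AKKnh}.

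One difficulty is that a near-horizon limit does not provide a smooth horizon. The corrections to the limit may contain fractional powers or logarithms of the radial coordinate. This does occur for five-dimensional multi-black holes with fewer commuting symmetries \cite{Can,CR}, and in anti-de Sitter space \cite{HKS}. The purpose of this paper is to show that it never occurs in the bi-axisymmetric problem, and to give the resulting existence and uniqueness theory.

The proof rests on two observations. First, the data on an axis rod define a point at infinity of the target, and any two such points lie in the boundary of a common flat. This supplies a local model wherever two rods meet, and a degenerate horizon is the case in which the two points are opposite. Second, after removal of its singular factor, the map lifts to a bounded Hermitian Yang--Mills metric on a ball in $\C^2$, which is necessarily analytic. The relation between stationary axisymmetric fields and the self-duality equations goes back to L.~Witten \cite{Wit}. The lift is modelled on Kronheimer's resolution of Dirac monopoles \cite{Kr}; see also \cite{MY}.

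\section{Statement of Main Results}\label{sec2}

Let $(M^5,\mathbf g,\mathcal F)$ be a solution invariant under $\R\times U(1)^2$, with generators $\partial_t$ and $\eta_{(i)}=\partial_{\phi^i}$. In Weyl coordinates $(\rho,z)$ it is encoded in the matrix $F=(f_{ij})$ of inner products of the $\eta_{(i)}$ and in five potentials $\psi_i,\chi,\zeta_i$. Together these form an axisymmetric harmonic map
\[
\Psi\colon\R^3\setminus\Gamma\longrightarrow N=G_{2(2)}/SO(4),
\]
where $\Gamma$ is the $z$-axis.

A \emph{rod data set} consists of the following. Points $z_1>\dots>z_L$ divide $\Gamma$ into rods $\Gamma_1,\dots,\Gamma_{L+1}$, numbered from the top. Each is an \emph{axis rod} or a \emph{horizon rod}, and no two horizon rods are adjacent. An axis rod carries a primitive vector $v_l\in\mathbb Z^2$, its \emph{rod structure}, for which $v_l^i\eta_{(i)}$ is to vanish. The semi-infinite rods are axis rods with $v_1=(1,0)$ and $v_{L+1}=(0,1)$. An axis rod also carries four \emph{potential constants}. As in \cite{AKK}, they specify the curve along which the five potentials move on the rod; see Section \ref{sec4}. The end points of a horizon rod are \emph{poles}. A point between two axis rods is declared to be either a \emph{corner} or a \emph{puncture}. At a corner the two rod structures must be linearly independent and the two curves must meet, while at a puncture nothing is required. The data are \emph{admissible} if $\det(v_l,v_{l+1})=\pm1$ at all corners.

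To a puncture with rod structures $v_+$ above and $v_-$ below we attach a gauge invariant number $\I$, the \emph{horizon invariant}. Suppose first that $v_\pm$ are independent, which is the case of a sphere or lens space. Choose the gauge in which $v_\pm\cdot\psi=0$ on the respective rods. Then $\chi$ and $\zeta$ are constant on both rods, and their jumps, multiplied by $\pi/4$, are the electric charge $\mathcal Q$ and the angular momenta $\mathcal J=(\mathcal J_1,\mathcal J_2)$ of the horizon. In this case
\begin{equation}\label{Ilens}
\I=(\mathcal J\cdot v_+)(\mathcal J\cdot v_-)+\frac{4}{3\sqrt3\,\pi}\det(v_+,v_-)\,\mathcal Q^3 .
\end{equation}
For a ring we may take $v_+=v_-=(1,0)$. Choose a gauge in which the lower curve passes through the origin, and let $\mathcal D,\mathcal Q,\mathcal J$ be the values of $\psi_1,\frac\pi4\chi,\frac\pi4\zeta$ at the point of the upper curve where $\psi_2=0$. Thus $\mathcal D$ is the dipole charge, and
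\begin{equation}\label{Iring}
\I=\mathcal J_1^2+\mathcal D\mathcal Q\mathcal J_1+\frac13\mathcal D^2\mathcal Q^2+\frac{\pi}{12\sqrt3}\,\mathcal D^3\mathcal J_2 .
\end{equation}

A smooth solution will be called \emph{well-behaved} if it has the following properties.
\begin{enumerate}[(W1)]
\item There is a connected $U(1)^2$-invariant spacelike hypersurface $\Sigma$ which is the union of a compact set and one end. Its boundary, possibly empty, consists of cross-sections or bifurcation surfaces of Killing horizons. The flow of $\partial_t$ sweeps out the \emph{exterior} $\R\times\operatorname{int}\Sigma$, and there the Killing fields span a timelike subspace at every point.
\item The end has positively oriented coordinates $(t,w_1,w_2)\in\R\times\C^2$ on which the group acts in the standard way. In these, $\mathbf g$ tends to the Minkowski metric and $|\partial\mathbf g|+|\mathcal F|=o(|w|^{-1})$.
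\item Off the axes, the exterior has the Weyl--Papapetrou form \eqref{weyl}. The functions $(\rho,z)$ extend continuously to $\Sigma$ and identify $\operatorname{int}\Sigma/U(1)^2$ with the closed half plane minus the images of the components of $\partial\Sigma$. These images are disjoint, and are intervals of $\Gamma$ for non-degenerate components and points for degenerate ones. In the end, $2z=|w_2|^2-|w_1|^2+o(|w|^2)$.
\end{enumerate}
This is the usual starting point for the uniqueness theorems. Its derivation from global causal hypotheses is discussed in \cite{Chr,CN,FL,HY}, and we take it as a definition. We say that a solution is \emph{analytic up to cone angles} $2\pi\varkappa_l$ if it becomes real analytic near each axis once the collapsing angle $\phi$ is replaced by $\varkappa_l\phi$, regarded as $2\pi$-periodic. There is no conical singularity when $\varkappa_l=1$.

\begin{theorem}\label{main}\par\noindent
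\begin{enumerate}[(i)]
\item Every rod data set is realized, in the sense of \emph{(A1)--(A3)} in Section \ref{sec4}, by a unique axisymmetric harmonic map $\Psi\colon\R^3\setminus\Gamma\to G_{2(2)}/SO(4)$.
\item Suppose that the data are admissible and that $\I\neq0$ at every puncture. Then $\Psi$ produces an asymptotically flat solution of minimal supergravity which extends to all axes and through all horizons, and is analytic up to constant cone angles $2\pi\varkappa_l$, with $\varkappa_1=\varkappa_{L+1}=1$. Each puncture becomes a degenerate Killing horizon with compact cross-sections of area
\begin{equation}\label{area}
|\mathcal H|=8\pi\sqrt{\frac{|\I|}{\varkappa_+\varkappa_-}}\,,
\end{equation}
where $\varkappa_\pm$ belong to the two adjacent rods. If every $\varkappa_l=1$, the solution is well-behaved and its exterior is globally hyperbolic.
\item Conversely, a well-behaved solution has admissible rod data with $\I\ne0$ at every puncture, and its exterior is isomorphic to that of the solution in \emph{(ii)}.
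\end{enumerate}
\end{theorem}

\begin{remark}
Admissibility is used only at the corners. If it is dropped, the proof of (ii) gives the same solution with orbifold points at the offending corners.
\end{remark}

Thus well-behaved solutions, extremal or not, correspond bijectively to admissible rod data sets (up to gauge and translation in $z$) with all $\I\neq0$ and all $\varkappa_l=1$. In particular, the exterior of every such solution has an analytic extension through each of its degenerate horizons. We do not determine which data satisfy the balancing conditions $\varkappa_l=1$. When there are no finite axis rods these conditions are empty, and the classification is complete.

\begin{cor}\label{sphere}
Well-behaved solutions with a single degenerate horizon and no corners correspond bijectively to the triples $(\mathcal Q,\mathcal J_1,\mathcal J_2)\in\R^3$ with
\[
\I=\mathcal J_1\mathcal J_2+\frac{4}{3\sqrt3\,\pi}\mathcal Q^3\neq0 .
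\]
The horizon is a 3-sphere of area $8\pi\sqrt{|\I|}$.
\end{cor}

Hence the regular extremal black holes of \cite{CY}, among them the BMPV solution \cite{BMPV}, are determined within this class by their charges, with no assumption of supersymmetry.

When there are no punctures, Theorem \ref{main} removes the compatibility conditions from \cite[Theorems 2.1 and 2.5]{AKK}, and confirms the conjecture made there that cone angles are the only obstruction to regularity. In vacuum, non-degenerate solutions were constructed without a compatibility condition in \cite{KKRW}, and regularity at the axis in four dimensions is due to Li--Tian \cite{LT}, Weinstein \cite{W92}, and Nguyen \cite{Ng}. Our main concern is with the punctures. There, in place of convergence to a tangent map as in \cite{HKWX1}, we obtain a convergent expansion for a target of higher rank, which is what allows the horizon to be crossed. Expressions of the form \eqref{Ilens} and \eqref{Iring} are known from the area inequalities of \cite{AKKarea}. The new point is that their nonvanishing is exactly the condition for a global solution to have a regular degenerate horizon.

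Section \ref{sec3} recalls the reduction, and Section \ref{sec4} expresses rod data and $\I$ in terms of the group $G_{2(2)}$. The harmonic map is constructed in Sections \ref{sec5} and \ref{sec6}, and its local structure is found in Section \ref{sec7}. Degenerate horizons are treated in Section \ref{sec8}, and the proof of Theorem \ref{main} is completed in Section \ref{sec9}. Two appendices deal with the axes and non-degenerate horizons, and with infinity.

\section{Minimal Supergravity and Reduction to a Harmonic Map}\label{sec3}

\subsection{Field Equations and Potentials}
We use the conventions of \cite{AKK}, in which the equations are
\[
R_{ab}=\tfrac12\mathcal F_{ac}\mathcal F_b{}^c-\tfrac1{12}|\mathcal F|^2\mathbf g_{ab},\qquad d\mathcal F=0,\qquad d\star\mathcal F+\tfrac1{\sqrt3}\mathcal F\wedge\mathcal F=0 .
\]
With $f=\det F$ and $\vartheta^i=d\phi^i+\omega^idt$, the Weyl--Papapetrou form is
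\begin{equation}\label{weyl}
\mathbf g=f^{-1}e^{2\sigma}(d\rho^2+dz^2)-f^{-1}\rho^2dt^2+f_{ij}\vartheta^i\vartheta^j,\qquad
\mathcal F=-d(\mathcal E\,dt+\psi_i\vartheta^i).
\end{equation}
Let $\J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The potentials satisfy $d\psi_i=\iota_{\eta_{(i)}}\mathcal F$ and
\begin{equation}\label{pot}
\begin{aligned}
\Upsilon&:=-\iota_{\eta_{(1)}}\iota_{\eta_{(2)}}\star\mathcal F=d\chi+\tfrac1{\sqrt3}\psi^T\J\,d\psi,\\
\Theta_i&:=\star(\eta_{(1)}\wedge\eta_{(2)}\wedge d\eta_{(i)})=d\zeta_i+\psi_i\big(d\chi+\tfrac1{3\sqrt3}\psi^T\J\,d\psi\big).
\end{aligned}
\end{equation}

\subsection{The Coset Representative}
We use the representation of \cite{Cle} and \cite[Appendix B]{AKK}, with the blocks reordered. Write $\R^7=\R\oplus\R^2\oplus\R\oplus\R^2\oplus\R$ and put $\psi=-\sqrt3\nu$, $\chi=\sqrt3\mu$. For an invertible $2\times2$ matrix $k$ let
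\[
\hat k=\diag\big(\det k,\ k,\ 1,\ k^{-T},\ (\det k)^{-1}\big),
\]
and define
\[
X(\nu,\mu,\zeta)=\begin{pmatrix}0&0&0&0&0\\-\J\nu&0&0&0&0\\-\sqrt2\mu&\sqrt2\nu^T&0&0&0\\ \zeta&\mu\J&\sqrt2\nu&0&0\\0&-\zeta^T&-\sqrt2\mu&-\nu^T\J&0\end{pmatrix},\qquad
P(\nu,\mu,\zeta)=e^{X(\nu,0,0)}e^{X(0,\mu,\zeta)}.
\]
The matrices $P$ form a group $U$. The split group $G=G_{2(2)}\subset SL(7,\R)$ contains $U$ and all real $\hat k$, and is closed under transposition. It preserves the form
\[
\langle x,y\rangle=x^T\Q y=x_1y_5+x_5y_1+x_2\cdot y_4+x_4\cdot y_2-x_3y_3 .
\]
The diagonal part of its Lie algebra is a split Cartan subalgebra, spanned by
\[
h=\diag(1;1,0;0;-1,0;-1),\qquad h'=\diag(1;0,1;0;0,-1;-1).
\]
Note that $\hat k=s_1^hs_2^{h'}$ for $k=\diag(s_1,s_2)$, and $\tr h^2=\tr h'^2=\tr(h-h')^2=4$.

The target is $N=\{g^Tg:g\in G\}$ with metric $\tr(\Psi^{-1}d\Psi)^2$ and distance $d$. It is a totally geodesic Hadamard submanifold of the positive definite matrices, and $G$ acts isometrically by $\Psi\cdot g=g^T\Psi g$. Its points are written uniquely as
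\[
\Psi=P(\nu,\mu,\zeta)^T\,\hat F\,P(\nu,\mu,\zeta).
\]
Matrix multiplication gives
\[
[X(\nu,\mu,\zeta),X(\nu',\mu',\zeta')]=X(0,\,2\nu^T\J\nu',\,3\mu\nu'-3\mu'\nu),
\]
and
\begin{equation}\label{MC}
dP\,P^{-1}=X\big(d\nu,\Upsilon/\sqrt3,\Theta\big),\qquad
\hat kP(\nu,\mu,\zeta)\hat k^{-1}=P\Big(k^{-T}\nu,\frac{\mu}{\det k},\frac{k^{-T}\zeta}{\det k}\Big).
\end{equation}
Therefore $U$ acts by changing the integration constants of the potentials, that is, by gauge transformations, and $\hat k$ acts by a linear change of the angles $\phi^i$.

\subsection{Construction of the Solution}
Let $\K=\Psi^{-1}d\Psi$. The reduction theorem (\cite{Bouchareb}, \cite[Sections 3 and 4]{AKK}) says that \eqref{weyl} solves the field equations precisely when $\Psi$ is harmonic, $\dv\K=0$ on flat $\R^3\setminus\Gamma$, and
\begin{equation}\label{quad}
\begin{gathered}
d\omega=\rho f^{-1}F^{-1}\star_2\Theta,\qquad d\mathcal E=-\rho f^{-1}\star_2(\Upsilon+\psi^TF^{-1}\Theta),\\
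\sigma_\rho=\tfrac{\rho}{16}\tr(\K_\rho^2-\K_z^2),\qquad\sigma_z=\tfrac\rho8\tr(\K_\rho\K_z).
\end{gathered}
\end{equation}
Here $\star_2$ is the Hodge operator of the half plane, oriented by the spacetime. The first line is \eqref{pot} solved for $d\omega$ and $d\mathcal E$, and the harmonic map equation makes \eqref{quad} integrable. For constant $\mu_0,\zeta_0$ one finds from \eqref{MC} that
\begin{equation}\label{noether}
\tr\big(\K X(0,\mu_0,\zeta_0)\big)=2f^{-1}\zeta_0^TF^{-1}\Theta+2\sqrt3\,\mu_0f^{-1}(\Upsilon+\psi^TF^{-1}\Theta).
\end{equation}
So $d\omega^i$ and $d\mathcal E$ are constant linear combinations of the entries of $\rho\star_2\K$.

Given an origin on $\Gamma$, let $(r,\theta)$ be polar coordinates and set
\[
p=r-z,\qquad q=r+z,\qquad A=p\,\K_p,\qquad B=q\,\K_q .
\]
Then $pq=\rho^2$, the upper half axis is $\{p=0\}$, and the lower half axis is $\{q=0\}$. Both $\log p$ and $\log q$ are harmonic off $\Gamma$. Since $r\K_z=B-A$ and $r\rho\K_\rho=qA+pB$, we obtain
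\begin{gather}
\rho\star_2\K=\pm(B\,dp-A\,dq),\qquad\qquad \dv\K=0\ \Longleftrightarrow\ A_p+B_q=0,\label{pqeq}\\
8\,d\sigma=\tr A^2\,\frac{dp}p+\tr B^2\,\frac{dq}q-\tr(A-B)^2\,\frac{d(p+q)}{p+q}.\label{sigmapq}
\end{gather}
Minkowski space is given by $F=\diag(p,q)$ with vanishing potentials, that is, by
\[
\Psi_\infty=p^hq^{h'},\qquad e^{2\sigma_\infty}=pq/(p+q).
\]

\section{Rod Data and the Horizon Invariant}\label{sec4}

On an axis rod the forms $v_l\cdot d\psi$, $\Upsilon$, and $\Theta$ vanish. By \eqref{MC} this means that $P$ stays in one coset $U_{v_l}P_l$ of the one-parameter group
\[
U_v=\{P(\nu,0,0):v\cdot\nu=0\}.
\]
These cosets are the curves of Section \ref{sec2}, and the potential constants of \cite{AKK} are coordinates on the space of them. At a corner the two cosets have a common representative. We fix the gauge by requiring that $P_{L+1}=I$ and that $P_1$ have $\nu=0$. This is possible in exactly one way, because $v_1$ and $v_{L+1}$ are independent.

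Let $\e=(1,0,0,0,0)$ and $\e_v=(0,v,0,0,0)$. To an axis rod we associate the vectors and the plane
\[
\ell_0=P_l^{-1}\e,\qquad\ell_1=P_l^{-1}\e_{v_l},\qquad\Pi_l=\operatorname{span}(\ell_0,\ell_1).
\]
The bivector $\ell_0\wedge\ell_1$ depends only on $v_l$ and the coset, since $U_v$ acts unipotently on $\operatorname{span}(\e,\e_v)$. Choose $k_l\in GL(2,\mathbb Z)$ with $k_lv_l=(1,0)^T$, and put $g_l=\hat k_lP_l$ and $h_l=h$. Then $g_l\Pi_l$ is the $(+1)$-eigenspace of $h$. For a horizon rod put $g_l=I$ and $h_l=0$.

Let $G_h$ be the parabolic subgroup of $G$ preserving the $(+1)$-eigenspace of $h$. It also preserves the $\Q$-orthogonal space, which is the sum of the eigenspaces for $1$ and $0$. Hence
\begin{equation}\label{parab}
s^h\gamma s^{-h}\ \text{ is a polynomial in $s$ for every }\gamma\in G_h .
\end{equation}

We say that $\Psi$ \emph{realizes} the rod data if the following hold.
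\begin{enumerate}[({A}1)]
\item Near each interior point of a rod $\Gamma_l$, the distance $d(\Psi,\rho^{2h_l}\cdot g_l)$ is bounded.
\item On each bounded set, $d(\Psi,I)\le C(1+|\log\rho|)$.
\item For large $r$ we have $d(\Psi,\Psi_\infty)\le C(1+|\log\sin\theta|)$, and $d(\Psi,\Psi_\infty)\to0$ as $r\to\infty$ for each $\theta\in(0,\pi)$.
\end{enumerate}
At corners, poles, and punctures, only the crude bound (A2) is imposed.

At a puncture let $\ell^\pm_a$ be the vectors of the upper and lower rods, and define
\[
D=\det\big(\langle\ell_a^+,\ell_b^-\rangle\big)_{a,b=0,1},\qquad\qquad\I=\frac{\pi^2}{16}D .
\]
This is gauge invariant, because $U$ preserves $\Q$.

\begin{lemma}\label{Ilemma}
The number $\I$ is given by \eqref{Ilens} or \eqref{Iring}.
\end{lemma}

\begin{proof}
Let $R=P_+P_-^{-1}=P(\nu,\mu,\zeta)$, $v=v_+$, and $v'=v_-$. Then
\begin{align*}
R\e&=\big(1,\ -\J\nu,\ -\sqrt2\mu,\ \zeta-2\mu\nu,\ \mu^2-\nu^T\J\zeta\big),\\
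R\e_{v'}&=\big(0,\ v',\ \sqrt2\,\nu\cdot v',\ \mu\J v'+(\nu\cdot v')\nu,\ (\mu\nu-\zeta)\cdot v'\big).
\end{align*}
Pairing these with $\e$ and $\e_v$ yields
\[
D=(\mu^2-\nu^T\J\zeta)\big(\mu\,v^T\J v'+(\nu\cdot v)(\nu\cdot v')\big)+\big((\zeta-2\mu\nu)\cdot v\big)\big((\zeta-\mu\nu)\cdot v'\big).
\]
If $v,v'$ are independent, then in the gauge of Section \ref{sec2} both $P_\pm$ may be taken with $\nu=0$, and $D=\det(v,v')\mu^3+(\zeta\cdot v)(\zeta\cdot v')$. In the ring case $\nu_2=0$, and $D=\zeta_1^2-3\mu\nu_1\zeta_1+3\mu^2\nu_1^2-\nu_1^3\zeta_2$. Now substitute $\mu=4\mathcal Q/(\sqrt3\pi)$, $\zeta=4\mathcal J/\pi$, and $\nu_1=-\mathcal D/\sqrt3$.
\end{proof}

The next lemma replaces the compatibility condition.

\begin{lemma}\label{flat}
For a puncture $z_l$ there are $g\in G$ and an orthogonal $\varpi\in G$ such that $h_-=\varpi^{-1}h\varpi$ is diagonal and
\begin{equation}\label{bruhat}
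g\in G_hg_l,\qquad\varpi g\in G_hg_{l+1}.
\end{equation}
Moreover $h_-=-h$ if and only if $\I\ne0$.
\end{lemma}

\begin{proof}
By the Bruhat decomposition \cite[Chapter VII]{Knapp}, $g_{l+1}g_l^{-1}=\gamma'\varpi\gamma$ with $\gamma,\gamma'\in G_h$, where $\varpi$ is orthogonal and normalizes the diagonal subalgebra. Take $g=\gamma g_l$. Then $g\Pi_l$ and $g\Pi_{l+1}$ are the $(+1)$-eigenspaces of $h$ and $h_-$, and so each is spanned by standard basis vectors. Since $\Q$ is a signed permutation matrix, the pairing of these planes is nondegenerate exactly when $\Q$ interchanges them. Finally, $\Q$ anticommutes with $h$ and $h_-$, whose eigenvalues are $0,\pm1$. Thus it interchanges the planes exactly when $h_-=-h$.
\end{proof}

\section{The Approximate Solution}\label{sec5}

With the origin at $z_l$, define the \emph{local model}
\begin{equation}\label{local}
M_l=(p^{h_+}q^{h_-})\cdot g
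\end{equation}
as follows.
\begin{itemize}
\item At a puncture, $h_+=h$, and $h_-,g$ are given by Lemma \ref{flat}.
\item At a corner, $(h_+,h_-)=(h,h')$ and $g=\hat kP$. Here $P$ is a common representative of the two cosets, and $k$ takes $v_l,v_{l+1}$ to the standard basis. Then \eqref{bruhat} holds, with $\varpi$ induced by the exchange of the basis vectors.
\item At a pole, $(h_+,h_-)$ is $(h,0)$ or $(0,h)$, and $g$ is the element $g_l$ or $g_{l+1}$ of the adjacent axis rod.
\end{itemize}
Each $M_l$ is harmonic, as it maps into a flat and its components there are harmonic functions.

\begin{proposition}\label{model}
For every rod data set there is a smooth axisymmetric map $\Psi_0\colon\R^3\setminus\Gamma\to N$ which satisfies \emph{(A1)--(A3)}, equals $M_l$ near each $z_l$, and has tension $|\tau(\Psi_0)|\le C(1+r)^{-3}$.
\end{proposition}

\begin{proof}
If $\Psi=e^Te$ and $\beta=de\,e^{-1}$, then $\K=e^{-1}(\beta+\beta^T)e$. Taking the divergence shows that $|\tau(\Psi)|$ is the Hilbert--Schmidt norm of
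\begin{equation}\label{tension}
\dv(\beta+\beta^T)+\sum_a[\beta_a^T,\beta_a].
\end{equation}

For large $r$ put $\Psi_0=\Psi_\infty\cdot P(0,\mu(\theta),\zeta(\theta))$, where the last factor equals $P_1$ for $\theta\le\pi/4$ and $I$ for $\theta\ge3\pi/4$. In these two cones $\Psi_0$ is a local model of corner type. Between them, \eqref{MC} with $k=\diag(\sqrt p,\sqrt q)$ gives $\beta=\beta_\infty+Y$, where
\[
\beta_\infty=\tfrac12(h\,d\log p+h'd\log q)=O(r^{-1}),\qquad Y=X(0,d\mu/\rho,k^{-1}d\zeta/\rho).
\]
Since $Y=O(r^{-2})$ and $\dv Y=O(r^{-3})$, the tension is $O(r^{-3})$. Condition (A3) also follows from \eqref{MC}.

Near an interior point of an axis rod, call a map \emph{regular} if it has the form $(\gamma^T\rho^{2h}\gamma)\cdot g_l$, with $\gamma$ an axisymmetric $G_h$-valued function that is smooth across $\Gamma$. By \eqref{parab} such a map satisfies (A1). It also has bounded tension. Indeed,
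\[
\beta=h\,d\log\rho+Y,\qquad Y=\rho^h(d\gamma\,\gamma^{-1})\rho^{-h},
\]
and $Y_z=O(1)$, $Y_\rho=O(\rho)$. Hence
\[
\dv Y=\rho^h\dv(d\gamma\,\gamma^{-1})\rho^{-h}+\rho^{-1}[h,Y_\rho]
\]
is bounded, and so is \eqref{tension}. Along a horizon rod, regular will mean smooth across $\Gamma$.

The local models are regular along both adjacent rods. For an axis rod above $z_l$, substitute $p=\rho^2/q$ and take $\gamma=q^{(h_--h_+)/2}gg_l^{-1}$. For one below, take $\gamma=\varpi p^{(h_+-h_-)/2}gg_{l+1}^{-1}$, with $\varpi=I$ at a pole. These lie in $G_h$ by \eqref{bruhat}. The case of a horizon rod is immediate.

The group $G_h$ acts transitively on $N$, and its orthogonal elements commute with $h$. A regular map is therefore determined by $\gamma^T\gamma$, which may be any smooth axisymmetric map into $N\cong\R^8$. So along each rod we can interpolate, through regular maps, between the models prescribed at its two ends. This defines $\Psi_0$ near $\Gamma$ and for large $r$. The remaining region has compact closure in $\R^3\setminus\Gamma$, and there any smooth axisymmetric extension will do. Condition (A2) holds near $z_l$ because $p,q$ are bounded and $pq=\rho^2$.
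\end{proof}

\section{Harmonic Map Existence and Uniqueness}\label{sec6}

We now prove Theorem \ref{main} (i). Existence follows Weinstein's scheme \cite{W96}. Convexity of the distance on $N\times N$ gives \cite{SY}
\begin{equation}\label{sub}
\Delta d(\Psi_1,\Psi_2)\ge-|\tau(\Psi_1)|-|\tau(\Psi_2)|\qquad\text{where }\Psi_1\ne\Psi_2 .
\end{equation}
Fix $\delta\in(0,1)$ and let $b=C_\delta(1+r^2)^{-\delta/2}$. Then
\[
\Delta b=-C_\delta\,\delta\,(1+r^2)^{-2-\delta/2}\big(3+(1-\delta)r^2\big)<-|\tau(\Psi_0)|
\]
if $C_\delta$ is large. Exhaust $\R^3\setminus\Gamma$ by smooth bounded axisymmetric domains, and on the $j$th let $\Psi_j$ be the harmonic map with boundary values $\Psi_0$ \cite{Ham}. It is unique, and hence axisymmetric. By \eqref{sub} the function $d(\Psi_j,\Psi_0)-b$ has no positive interior maximum, so $d(\Psi_j,\Psi_0)\le b$. Cheng's interior gradient estimate \cite{Cheng} and elliptic regularity give a subsequence converging locally smoothly to a harmonic map $\Psi$. For every $\delta<1$ it satisfies
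\begin{equation}\label{close}
d(\Psi,\Psi_0)\le C_\delta(1+r)^{-\delta}.
\end{equation}
In particular $\Psi$ realizes the data.

Suppose that $\Psi'$ is another harmonic map satisfying (A1)--(A3), and let $u=d(\Psi,\Psi')$. This function is subharmonic off $\Gamma$, and by (A1) it is bounded near interior points of the rods. As $\Gamma$ is a polar set, $u$ extends subharmonically to $\R^3\setminus\{z_1,\dots,z_L\}$. At a point at distance $r$ from $z_l$, apply the mean value inequality on the ball of radius $r/2$. By (A2) this gives $u\le C(1+|\log r|)=o(1/r)$. The points $z_l$ are therefore removable, and $u$ is subharmonic on $\R^3$. By (A3) and dominated convergence, its means over large spheres tend to zero. Hence $u\equiv0$. \qed

\section{Analytic Regularity}\label{sec7}

\subsection{The Lift to $\C^2$}
The following result does not involve $G_{2(2)}$, and holds for matrices of any size.

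\begin{theorem}\label{lift}
Let $h_+=\diag(m_j)$ and $h_-=\diag(n_j)$ have integer entries. Let $\Psi$ be an axisymmetric harmonic map from $\{r<r_0\}\setminus\Gamma$ into the positive definite matrices, at bounded distance from $p^{h_+}q^{h_-}$. For $u\in\C^2$ put
\[
p=|u_1|^2,\qquad q=|u_2|^2,\qquad E=u_1^{h_+}u_2^{h_-},\qquad H=(E^*)^{-1}\Psi E^{-1}.
\]
Then $H$ extends to a real analytic, positive definite Hermitian matrix on the ball $\{|u|^2<2r_0\}$.
\end{theorem}

\begin{proof}
Let $Z=\{u_1u_2=0\}$ and $\partial_j=\partial/\partial u_j$. The hypothesis says that $H$ and $H^{-1}$ are bounded off $Z$. We have $\bar\partial_1(\Psi^{-1}\partial_1\Psi)=A_p$ and $\bar\partial_2(\Psi^{-1}\partial_2\Psi)=B_q$. Since $E$ is holomorphic,
\[
\Psi^{-1}\partial_j\Psi=E^{-1}(H^{-1}\partial_jH)E+E^{-1}\partial_jE,
\]
and \eqref{pqeq} becomes the Hermitian Yang--Mills equation $\sum_j\bar\partial_j(H^{-1}\partial_jH)=0$. In terms of the Laplacian on $\C^2$, it implies
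\begin{equation}\label{hym}
\Delta H=4\sum_j(\partial_jH)^*H^{-1}\partial_jH\ge0,\qquad
\Delta H^{-1}=4\sum_j(H^{-1}\partial_jH)H^{-1}(H^{-1}\partial_jH)^*\ge0 .
\end{equation}
Removable singularity theorems for this equation go back to \cite{BS}. Here there is a short direct argument, in the spirit of \cite{Caf}.

The set $Z$ is polar. So for every constant vector $c$, the bounded subharmonic functions $c^*Hc$ and $c^*H^{-1}c$ extend subharmonically across it. Let $x\in Z$. A bounded subharmonic function $\varphi$ is upper semicontinuous, and its means over small balls about $x$ converge to $\varphi(x)$. Consequently the means of $|\varphi-\varphi(x)|$ tend to zero. By polarization there is a matrix $H_x>0$ such that the means of $|H-H_x|$ tend to zero. The corresponding matrix for $H^{-1}$ must be $H_x^{-1}$. Now let $H'$ be any limit point of $H(y)$ as $y\to x$. Upper semicontinuity gives both $H'\le H_x$ and $H'^{-1}\le H_x^{-1}$, so $H'=H_x$. Thus $H$ extends continuously.

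Next, $\Delta\tr H\ge C^{-1}|\nabla H|^2$ off $Z$, and $\Delta\tr H$ is a locally finite measure. Hence $\nabla H\in L^2_{\rm loc}$. Logarithmic cutoffs about $Z$ then show that $H$ is a $W^{1,2}_{\rm loc}$ weak solution of the first equation in \eqref{hym} on the whole ball. A continuous weak solution of such a system, with right side quadratic in the gradient, is smooth \cite{Jost}. Since the system is analytic and elliptic, $H$ is real analytic \cite{Mor}.
\end{proof}

By \eqref{close} and Proposition \ref{model}, the theorem applies to $\Psi\cdot g^{-1}$ near each $z_l$, with $h_\pm,g$ as in \eqref{local}. It also applies near an interior point of $\Gamma_l$, with $h_+=h_-=h_l$ and $g=g_l$. Replacing $\Psi$ by $\Psi\cdot g^{-1}$ only conjugates $A$ and $B$ by a constant matrix. We make this replacement for the rest of the section.

\subsection{The Quadratures}
Suppose that an analytic function of $u_1,\bar u_1$ is multiplied by $e^{im\alpha}$ under $u_1\mapsto e^{i\alpha}u_1$. Its Taylor series shows that it is $u_1^m$ (if $m\geq0$) or $\bar u_1^{-m}$ (if $m<0$) times an analytic function of $p$. The same holds jointly in $u_1,u_2$. We use this repeatedly.

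\begin{proposition}\label{current}
The matrices $A,B$ and the functions $\omega^i,\mathcal E$ are analytic in $(p,q)$ up to the boundary of the quadrant, including the origin. Moreover
\begin{equation}\label{sigmaform}
e^{2\sigma}=p^{\frac14\tr h_+^2}\,q^{\frac14\tr h_-^2}\,r^{-\frac14\tr(h_+-h_-)^2}\,a^2
\end{equation}
with $a>0$ analytic in $(p,q)$. If $h_+=-h_-=h$, then at the origin each of $d\omega^i$, $d\mathcal E$, and $da$ is a multiple of $dp+dq=2\,dr$.
\end{proposition}

\begin{proof}
Under $u_1\mapsto e^{i\alpha}u_1$ the matrix $H$ is conjugated by $e^{i\alpha h_+}$, and similarly for $u_2$. Applying the remark above to the entries of $H$ and $H^{-1}$ gives
\[
\Psi_{jk}=p^{\max(m_j,m_k)}q^{\max(n_j,n_k)}S_{jk},\qquad
(\Psi^{-1})_{jk}=p^{-\min(m_j,m_k)}q^{-\min(n_j,n_k)}S'_{jk},
\]
with $S,S'$ analytic in $(p,q)$. The $i$th term of $A_{jk}=\sum_i(\Psi^{-1})_{ji}\,p\,\partial_p\Psi_{ik}$, and likewise of $B_{jk}$, is therefore an analytic function times
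\[
p^{\max(m_i,m_k)-\min(m_j,m_i)}\,q^{\max(n_i,n_k)-\min(n_j,n_i)} .
\]
Both exponents are nonnegative, so $A$ and $B$ are analytic. By \eqref{noether} and \eqref{pqeq}, so are $\omega^i$ and $\mathcal E$.

The exponent of $p$ vanishes only if $m_k\le m_i\le m_j$. Thus on $\{p=0\}$ both $A$ and $B$ are block triangular with respect to the eigenspaces of $h_+$. For $q>0$ let $\bar\Psi_m$ be the limit, as $p\to0$, of $p^{-m}$ times the diagonal block of $\Psi$ belonging to the eigenvalue $m$. Since $H$ commutes with $h_+$ on $\{u_1=0\}$, the corresponding limit for $p^m\Psi^{-1}$ is $\bar\Psi_m^{-1}$. So on $\{p=0\}$ the diagonal blocks of $A$ and $B$ are
\begin{equation}\label{blocks}
mI\qquad\text{and}\qquad q\,\bar\Psi_m^{-1}\partial_q\bar\Psi_m .
\end{equation}
The symmetric statement holds on $\{q=0\}$. Write
\[
\alpha=\tr A^2,\qquad\beta=\tr B^2,\qquad\gamma=\tr(A-B)^2 .
\]
It follows that $\alpha=\tr h_+^2$ on $\{p=0\}$, that $\beta=\tr h_-^2$ on $\{q=0\}$, and that $\gamma(0)=\tr(h_+-h_-)^2$.

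The right side of \eqref{sigmapq} is closed, which means that
\[
\frac{d\alpha\wedge dp}p+\frac{d\beta\wedge dq}q=\frac{d\gamma\wedge d(p+q)}{p+q}.
\]
By analytic continuation this holds on a full neighborhood of the origin in the $(p,q)$-plane, off the three lines. Multiplying by $p+q$ shows that $\gamma$ is constant on $\{p+q=0\}$. Hence $\alpha-\alpha(0)$, $\beta-\beta(0)$, and $\gamma-\gamma(0)$ are divisible by $p$, $q$, and $p+q$ respectively. Integrating \eqref{sigmapq} now gives \eqref{sigmaform}.

Finally let $h_+=-h_-=h$. At the origin the two triangular structures are opposite, so $A(0)=h$ and $B(0)=-h$. Then $B\,dp-A\,dq=-h(dp+dq)$ at the origin, which proves the claim for $\omega^i$ and $\mathcal E$. By divisibility, the linear terms of $\alpha,\beta,\gamma$ have the form $\alpha_1p$, $\beta_1q$, $\gamma_1(p+q)$. The function
\[
2\alpha+2\beta-\gamma=\tr(A+B)^2
\]
vanishes to second order at the origin. This forces $\alpha_1=\beta_1$, and so $8\,d\log a=(\alpha_1-\gamma_1)(dp+dq)$ there.
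\end{proof}

\subsection{The Fields on the Axis}
To pass from $H$ back to $F$ and the potentials we use triangular factorization.

\begin{lemma}\label{chol}
Let $\Psi=P^T\hat FP=\hat k^*H\hat k$, where $k=\diag(k_1,k_2)$ is complex and $H$ extends analytically and positive definitely to the set where $k_1k_2=0$. Then $(k^*)^{-1}Fk^{-1}$ extends in the same way, and $\nu_i/k_i$, $\mu/(k_1k_2)$, and $\zeta_i/(k_ik_1k_2)$ extend analytically.
\end{lemma}

\begin{proof}
We have $H=\tilde P^*\big((\hat k^*)^{-1}\hat F\hat k^{-1}\big)\tilde P$ with $\tilde P=\hat kP\hat k^{-1}$. This is the factorization of $H$ into block unipotent and block diagonal matrices, which is unique and depends analytically on $H>0$. By \eqref{MC} the listed quotients are the parameters of $\tilde P$, and these are polynomials in its entries.
\end{proof}

Taking $k=\diag(u_1,1)$ along an axis rod $\{p=0\}$, or at a pole, we find that in the frame $g_l$
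\begin{equation}\label{Faxis}
F=\begin{pmatrix}pF_1&pF_3\\pF_3&F_2\end{pmatrix},\qquad\psi_1=p\,\bar\psi_1,
\end{equation}
where $F_1,F_2>0$, and $F_1,F_2,F_3,\bar\psi_1,\psi_2$ are analytic in $(p,q)$. Also $f/p$ is positive and analytic. At a corner, $k=\diag(u_1,u_2)$ gives
\begin{equation}\label{Fcorner}
F=\begin{pmatrix}pF_1&pqF_3\\pqF_3&qF_2\end{pmatrix},\qquad\psi_1=p\,\bar\psi_1,\qquad\psi_2=q\,\bar\psi_2 .
\end{equation}
From \eqref{weyl}, the cone angle $2\pi\varkappa_l$ on the rod is given by $\varkappa_l^2=\lim_{\rho\to0}ff_{11}/(\rho^2e^{2\sigma})$.

\begin{lemma}\label{cone}
The number $\varkappa_l$ is constant along the rod. In the original frame,
\[
\varkappa_l^2=\lim_{\rho\to0}\frac{|\ell_0\wedge\ell_1|_\Psi^2}{\rho^2e^{2\sigma}},
\]
where the norm is taken in the inner product $\Psi$.
\end{lemma}

\begin{proof}
On $\{u_1=0\}$ the parameters of $\tilde P$ other than $\nu_2$ vanish, since they have nonzero weight under rotation of $u_1$. So there $\tilde P\in U_{(1,0)}$, which acts unipotently on the $(+1)$-eigenspace of $h$. Therefore
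\[
\lim p^{-2}|\ell_0\wedge\ell_1|^2_\Psi=\det\bar\Psi_1=\lim p^{-2}ff_{11},
\]
which is the stated formula. Since $\Psi^{-1}=\Q\Psi\Q$, we have $\det\bar\Psi_{-1}=1/\det\bar\Psi_1$. By \eqref{blocks}, $\tr AB=2q\,\partial_q\log\det\bar\Psi_1$ on the rod. Then \eqref{sigmapq} gives
\[
\partial_q\log(e^{2\sigma}/p)=\frac{2\tr AB-4}{4q}=\partial_q\log\frac{\det\bar\Psi_1}{q}
\]
on $\{p=0\}$. This says that $\partial_q\varkappa_l=0$.
\end{proof}

\section{Degenerate Horizons}\label{sec8}

\begin{proposition}\label{horizon}
At a puncture with $\I\ne0$, the solution \eqref{weyl} extends through a degenerate Killing horizon and is analytic up to cone angles. The cross-sections are compact, with area \eqref{area}.
\end{proposition}

\begin{proof}
Put the origin at the puncture, and use the coordinates $r$ and $x=\cos\theta$, so that $p=r(1-x)$ and $q=r(1+x)$.

\emph{The fields.} By Lemma \ref{flat} we have $h_+=-h_-=h$. So Theorem \ref{lift} gives
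\[
\Psi\cdot g^{-1}=(y^h)^*Hy^h,\qquad y=\frac{u_1}{u_2},\qquad|y|^2=\frac{1-x}{1+x}.
\]
The matrix $H$ is invariant under simultaneous rotation of $u_1$ and $u_2$. Hence $H(ys,s)$ is even in the real variable $s$, and is an analytic function of $(y,\bar y,q)$ with $q=s^2$. For $|x|<1$ it follows that $\Psi$, and with it $F>0$ and $\psi$, is analytic in $(r,x)$ across $r=0$.

To treat $x=1$, write $g=\gamma g_l$ with $\gamma\in G_h$. Then
\[
\Psi\cdot g_l^{-1}=(y^h)^*H'y^h,\qquad H'=(y^h\gamma y^{-h})^*H(y^h\gamma y^{-h}).
\]
By \eqref{parab} the matrix $y^h\gamma y^{-h}$ is polynomial in $y$, and it has determinant one. So $H'$ is analytic and positive definite at $y=0$. Lemma \ref{chol} with $k=\diag(y,1)$ now shows that \eqref{Faxis} holds with $1-x^2$ in place of $p$, and with coefficients analytic in $(r,x)$ near $(0,1)$. The end $x=-1$ is symmetric, by the second relation in \eqref{bruhat}. In particular
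\[
\Lambda=(1-x^2)/f
\]
is positive and analytic near $\{r=0,\ |x|\le1\}$.

By Proposition \ref{current} we have $e^{2\sigma}=a^2r^{-2}\sin^2\theta$ and
\begin{equation}\label{expand}
a=a_0+a_1r+r^2\hat a,\qquad\omega^i=\omega^i_0+\omega_1^ir+r^2\hat\omega^i,\qquad\mathcal E=\mathcal E_0+\mathcal E_1r+r^2\hat{\mathcal E}.
\end{equation}
The hatted functions are analytic in $(r,x)$, and the other coefficients are \emph{constants}, with $a_0>0$.

\emph{The extension.} The metric \eqref{weyl} now reads
\[
\mathbf g=\Lambda\Big(-r^2dt^2+a^2\frac{dr^2}{r^2}+a^2d\theta^2\Big)+f_{ij}\vartheta^i\vartheta^j .
\]
Let $b=a_0+a_1r$, and define new coordinates by
\[
d\mathsf v=dt+\frac b{r^2}\,dr,\qquad d\tilde\phi^i=d\phi^i+\omega_0^i\,dt-\omega_1^i\,\frac br\,dr .
\]
The right sides are closed because the coefficients in \eqref{expand} are constant. We obtain
\begin{equation}\label{EF}
\begin{gathered}
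\mathbf g=\Lambda\big(-r^2d\mathsf v^2+2b\,d\mathsf v\,dr+\hat a(a+b)\,dr^2+a^2d\theta^2\big)+f_{ij}\vartheta^i\vartheta^j,\\
\vartheta^i=d\tilde\phi^i+r(\omega_1^i+r\hat\omega^i)\,d\mathsf v-\hat\omega^ib\,dr .
\end{gathered}
\end{equation}
The $(\mathsf v,r)$ block has determinant $-\Lambda^2a^2$. So for $|x|<1$ this is an analytic Lorentzian metric for all small $|r|$. For the Maxwell field,
\[
\mathcal E\,dt=\Big(\mathcal E_0\,dt-\mathcal E_1\frac br\,dr\Big)+r(\mathcal E_1+r\hat{\mathcal E})\,d\mathsf v-\hat{\mathcal E}b\,dr .
\]
The term in large brackets is closed, so $\mathcal F$ is analytic as well. The field equations hold for $r\le0$ by continuation.

At $x=1$ use the angles adapted to $v_+$, so that $f_{11}=F_1\sin^2\theta$. By Lemma \ref{cone}, the identity $F_1=\varkappa_+^2\Lambda a^2$ holds on $\{x=1\}$ for $r>0$, and hence for all small $|r|$. Apply \eqref{polar} of Appendix \ref{appA} with $s=\sin\theta$ and $\Omega=\Lambda a^2/x^2$. Since $f_{12}$ and $\psi_1-\text{const}$ are divisible by $s^2$, both $\mathbf g$ and $\mathcal F$ are analytic in $\sin\theta\,e^{i\varkappa_+\tilde\phi^1}$. The same holds at $x=-1$.

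The Killing field $V=\partial_{\mathsf v}=\partial_t-\omega_0^i\eta_{(i)}$ satisfies $\mathbf g(V,\cdot)=\Lambda a_0\,dr$ on $\{r=0\}$, and $\mathbf g(V,V)=O(r^2)$. Thus $\{r=0\}$ is a degenerate Killing horizon. A cross-section is $[-1,1]\times T^2$ with the circles $v_\pm$ collapsed at the two ends, which is a sphere, a lens space, or $S^1\times S^2$.

\emph{The area.} By \eqref{EF} the area element of a cross-section is $a_0\sin\theta\,d\theta\,d\tilde\phi^1d\tilde\phi^2$, so $|\mathcal H|=8\pi^2a_0$. To find $a_0$, let $\lambda_\pm=g\ell_0^\pm\wedge g\ell_1^\pm$. These bivectors belong to the $(\pm1)$-eigenspaces of $h$. Hence
\[
|\ell_0^\pm\wedge\ell_1^\pm|_\Psi^2=|y|^{\pm4}|\lambda_\pm|_H^2,\qquad|y|=\tan\tfrac\theta2,\qquad\rho^2e^{2\sigma}=a^2\sin^4\theta .
\]
Apply Lemma \ref{cone} on each rod and let $r\to0$. The result is
\[
\varkappa_\pm=\frac{|\lambda_\pm|_{H(0)}}{4a_0}.
\]
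The matrix $H(0)$ commutes with $h$. It also lies in $N$, since $H=\Psi\cdot g^{-1}$ when $u_1=u_2$. Thus $H(0)^{-1}=\Q H(0)\Q$, and the determinants of its blocks on the two eigenspaces are reciprocal. Therefore $|\lambda_+|_{H(0)}|\lambda_-|_{H(0)}$ equals the product of the Euclidean norms of $\lambda_\pm$. This product is $|D|$, because $\Q$ interchanges the eigenspaces isometrically and $g$ preserves $\Q$. We conclude that
\[
16a_0^2\,\varkappa_+\varkappa_-=|D|=16|\I|/\pi^2,
\]
which is \eqref{area}.
\end{proof}

\begin{proposition}\label{nohorizon}
At a puncture with $\I=0$, we have $d(\Psi,I)\to\infty$ uniformly as $r\to0$.
\end{proposition}

\begin{proof}
By Lemma \ref{flat}, the matrices $h_+$ and $h_-$ have equal norm and are not opposite. So $|sh_++s'h_-|\ge c(s+s')$ for all $s,s'\ge0$, with $c>0$. By \eqref{close},
\[
d(\Psi,I)\ge|h_+\log p+h_-\log q|-C\ge2c\,|\log2r|-C
\]
for small $r$.
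\end{proof}

\section{Existence and Uniqueness of Minimal Supergravity Solutions}\label{sec9}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Integrate \eqref{quad}, with the constants chosen as in Appendix \ref{appB}. That appendix proves asymptotic flatness and $\varkappa_1=\varkappa_{L+1}=1$. Appendix \ref{appA} gives the extension to the axes and through the non-degenerate horizons, and Proposition \ref{horizon} treats the punctures.

Suppose that every $\varkappa_l=1$. Conditions (W2) and (W3) hold by construction, and $\partial_t-\omega^i\eta_{(i)}$ is timelike throughout the exterior. It remains to find $\Sigma$. Away from the punctures take $\{t=0\}$, which ends on the bifurcation surfaces of the non-degenerate horizons. Near a puncture, a graph $t=T(r)$ is spacelike when $|T'|<a/r^2$. Choose $C>2\sup|\hat a|$, and let $T'$ be $-(b/r^2-C)$ times a cutoff function equal to one near $r=0$ and supported where $b/r^2>C$. Close to the horizon the graph is $\mathsf v=Cr+\text{const}$. By \eqref{EF} it is spacelike up to $r=0$, where it ends on a cross-section.

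Along a causal curve in the exterior, $|dt|$ dominates arc length in the metric $\rho^{-2}e^{2\sigma}(d\rho^2+dz^2)$ on the orbit space. By \eqref{sigmaform} and Appendix \ref{appB}, the horizons and infinity are at infinite distance in this metric. A causal curve on which $t$ is bounded thus stays in a compact set, and so the level sets of $t$ are Cauchy surfaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Consider a well-behaved solution. Since $\Sigma/U(1)^2$ is simply connected, the potentials are smooth invariant functions on $\Sigma$, up to and including its boundary. They determine a coset on each axis rod, and by continuity these cosets meet at the corners. Smoothness of the torus action gives admissibility \cite{HY}. We verify (A1)--(A3) for the harmonic map $\Psi$ of the solution.

Write $\partial_t=\mathsf Nn+Y$, with $n$ the unit normal to $\Sigma$ and $Y$ tangent to it. Let $\perp$ denote projection orthogonal to the torus orbits. These are tangent to $\Sigma$, so
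\[
\rho^2/f=-|\partial_t^\perp|^2=\mathsf N^2-|Y^\perp|^2\le\mathsf N^2 .
\]
On a compact part of $\Sigma$ we therefore have $f\ge c\rho^2$, while $F$ and $P$ are bounded. Hence $\tr\Psi\le C\rho^{-2}$, and since $\det\Psi=1$ this gives (A2).

Over a neighborhood of an interior point of a horizon rod, $F$ is uniformly positive and $\Psi$ is bounded. At an interior point of an axis rod, pass to the frame $g_l$, and let $s$ be the distance to the axis in $\Sigma$. The smooth invariant functions $f_{12},\nu_1,\mu,\zeta_i$ vanish on the axis, so they are $O(s^2)$. Also $f_{11}$ and $f$ are comparable to $s^2$. So is $\rho^2$, because the span of the Killing fields is timelike. By \eqref{MC} with $k=\diag(\rho,1)$, the matrix $\rho^{-h}\Psi\rho^{-h}$ is bounded. This proves (A1).

In the end, (W2) and (W3) give $2r\sim|w|^2$, $f\sim\rho^2$, and
\[
r^{-1}F\to\diag(1-\cos\theta,1+\cos\theta).
\]
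The forms $\Theta_i$ vanish in flat space. So (W2) also gives $|d\psi|=o(1)$, $|\Upsilon|=o(|w|)$, and $|\Theta|=o(|w|^2)$. Integrating \eqref{pot}, we obtain $\psi=o(r^{1/2})$, $\chi=o(r)$, and $\zeta=o(r^{3/2})$. After applying the isometry $\hat k$ with $k=r^{-1/2}I_2$ to both $\Psi$ and $\Psi_\infty$, these estimates yield (A3).

By part (i), $\Psi$ is the map constructed in Section \ref{sec6}. It determines \eqref{weyl} up to the constants of integration in \eqref{quad}. Those in $\omega^i$ are fixed by (W2), that in $\sigma$ is fixed by $\varkappa_1=1$, and that in $\mathcal E$ does not affect $\mathcal F$.

Finally, take a point off the axes on a degenerate component of $\partial\Sigma$, and approach it from the interior of $\Sigma$. Then $F$ has a positive definite limit and the potentials converge, so $\Psi$ converges in $N$. Meanwhile $(\rho,z)$ tends to the puncture. Proposition \ref{nohorizon} shows that $\I\neq0$.
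\end{proof}

\begin{proof}[Proof of Corollary \ref{sphere}]
Here $L=1$, $v_+=(1,0)$, and $v_-=(0,1)$. The only remaining datum is $P_1=P(0,\mu,\zeta)$, which is equivalent to $(\mathcal Q,\mathcal J_1,\mathcal J_2)$. Both rods are semi-infinite, so $\varkappa_\pm=1$. Now apply Theorem \ref{main} and \eqref{Ilens}.
\end{proof}

\appendix
\section{Conical Singularities and Geometric Regularity}\label{appA}

We follow the outline of \cite[Appendix A]{AKK}. The regularity assumed there is now supplied by Section \ref{sec7}. If $w=se^{i\varkappa\phi}$, then $s^2$ and $s^2d\phi$ are analytic in $(w,\bar w)$ and vanish at $w=0$, and
\begin{equation}\label{polar}
\Omega\,ds^2+F_1s^2d\phi^2=\Omega\,|dw|^2+\frac{F_1-\varkappa^2\Omega}{s^2}\,(s^2d\phi)^2 .
\end{equation}
The right side is analytic if $\Omega$ and $F_1$ are analytic in $s^2$ and $F_1=\varkappa^2\Omega$ at $s=0$. With $s_1=\sqrt p$ and $s_2=\sqrt q$ we have
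\[
f^{-1}e^{2\sigma}(d\rho^2+dz^2)=\Omega\,(ds_1^2+ds_2^2),\qquad\Omega=2rf^{-1}e^{2\sigma}.
\]
By \eqref{sigmaform}, \eqref{Faxis}, and \eqref{Fcorner}, the function $\Omega$ is positive and analytic at corners and poles. The same is true at an interior point of a rod, where we place the origin at a nearby point of that rod.

At a corner, $\rho^2/f$ is positive and analytic, and
\[
\mathbf g=-\frac{\rho^2}fdt^2+\Omega(ds_1^2+ds_2^2)+pF_1(\vartheta^1)^2+2F_3(p\vartheta^1)(q\vartheta^2)+qF_2(\vartheta^2)^2 .
\]
Lemma \ref{cone} says that $F_1=\varkappa_+^2\Omega$ on $\{p=0\}$ and $F_2=\varkappa_-^2\Omega$ on $\{q=0\}$. By \eqref{polar}, $\mathbf g$ is analytic and nondegenerate in the coordinates $t$, $s_1e^{i\varkappa_+\phi^1}$, $s_2e^{i\varkappa_-\phi^2}$. The potential $\mathcal E\,dt+\psi_i\vartheta^i$ is analytic up to a constant combination of the closed forms $d\phi^i$, so $\mathcal F$ is analytic. Near an interior point of an axis rod the same formulas hold with $q>0$, and only $s_1,\phi^1$ need to be replaced.

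At a pole, say with the horizon along $\{q=0\}$, write $f=p\bar f$. Since $h_-=0$, we have $B=0$ on the horizon. By \eqref{pqeq} and \eqref{sigmapq}, the functions $\omega^i$, $\mathcal E$, and $\kappa=e^{-\sigma}$ are constant there. Absorb the constant values of $\omega^i$ into $\phi^i$. On the horizon $\kappa^2\Omega=1/\bar f$. With $X=s_2e^{\kappa t}$ and $Y=s_2e^{-\kappa t}$ we then have
\[
-\frac{\rho^2}fdt^2+\Omega\,ds_2^2=\Omega\,dX\,dY+\frac{\kappa^2\Omega-1/\bar f}{q}\,(q\,dt)^2 .
\]
Here $q=XY$ and $q\,dt=(Y\,dX-X\,dY)/2\kappa$ are analytic. So are $\omega^idt$ and, up to a closed form, $\mathcal E\,dt$. The variables $s_1,\phi^1$ are handled by \eqref{Faxis} and \eqref{polar}. Thus the solution extends analytically through a bifurcate Killing horizon with surface gravity $\kappa$. Interior points of the horizon rod are the case $p>0$.

\section{Asymptotic Flatness}\label{appB}

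Fix $\delta\in(0,1)$. For large $\lambda$ let $\Psi_\lambda(x)=\Psi(\lambda x)\cdot\hat k$ with $k=\lambda^{-1/2}I_2$. This operation fixes $\Psi_\infty$. It corresponds to replacing $(\mathbf g,\mathcal F,t)$ by $(\lambda^{-1}\mathbf g,\lambda^{-1/2}\mathcal F,\lambda^{-1/2}t)$. Under it, $\sigma-\sigma_\infty$ and $\mathcal E$ are merely composed with the dilation, while $\omega$ also acquires a factor $\lambda^{1/2}$.

Consider the part $\{\theta<3\pi/4\}$ of the annulus $\{1/4<r<4\}$; the part $\{\theta>\pi/4\}$ is treated in the same way. Subtract from $\chi$ and $\zeta$ their values on $\Gamma_1$, which does not change $F,\psi,\Upsilon,\Theta$. By \eqref{close} and the definition of $\Psi_0$, we then have $d(\Psi_\lambda,\Psi_\infty)=O(\lambda^{-\delta})$. The lift $H_\lambda$ with weights $(h,h')$ therefore satisfies $H_\lambda=I+O(\lambda^{-\delta})$. It is smooth across the axis, since the proof of Theorem \ref{lift} is local in $\C^2$. Interior estimates for solutions of \eqref{hym} with small oscillation improve this bound to every $C^m$ norm on compact subsets.

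The coefficients in \eqref{Fcorner}, the matrices $A,B$, and the form $d(\sigma-\sigma_\infty)$ were obtained from $H$ by rational operations, differentiation, and exact division by powers of $u_j,\bar u_j$. Each operation loses only finitely many derivatives. So for $\Psi_\lambda$ all these quantities differ from their Minkowski values by $O(\lambda^{-\delta})$, in every $C^m$ norm in $(p,q)$.

It follows that on the annulus $\{\lambda\le r\le2\lambda\}$ the oscillations of $\sigma-\sigma_\infty$, $\mathcal E$, and $\omega$ are $O(\lambda^{-\delta})$, $O(\lambda^{-\delta})$, and $O(\lambda^{-\delta-1/2})$ respectively. Summing over dyadic annuli shows that these functions have limits at infinity, attained at the same rates. We choose the constants of integration so that the limits are zero.

The constants $\varkappa_1$ and $\varkappa_{L+1}$ then tend to $1$ along their rods, and so equal $1$. Formula \eqref{polar} now expresses the solution in the Cartesian coordinates $w_j=s_je^{i\phi^j}$, for which $|w|^2=2r$. With $\mathbf g_0$ the Minkowski metric, we obtain
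\[
\partial^m(\mathbf g-\mathbf g_0)=O(|w|^{-2\delta-m}),\qquad\partial^m\mathcal F=O(|w|^{-2\delta-1-m})
\]
for all $m$ and all $\delta<1$.

\end{document}
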